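\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\mathrm e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Merging p*-values: Admissible tests and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all admissible tests based on arbitrarily dependent p*-values. They are generated by convex calibrators, and a test of this form is admissible if and only if it attains its level. This in turn is equivalent to an explicit family of linear inequalities. The proof rests on a new joint mixability theorem in which the marginals may be contracted. Wang showed that $\e$ times a weighted geometric average of p*-values is a p-value. We lower this multiplier for every weight vector, by an amount that is asymptotically exact. For equal weights we find the optimal multiplier in every dimension, for the geometric average and all power means of order at most one, together with admissible improvements of the resulting rules.
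\end{abstract}

\section{Introduction}

The p*-values of Wang \cite{W} include mid p-values \cite{RHL}, posterior predictive p-values \cite{M} and averages of p-values. Any valid way of merging p*-values therefore applies to all three. The main merging result of Wang \cite[Theorem 5.2]{W} says that
\begin{equation}\label{eq:wang}
\e\prod_{k=1}^K P_k^{w_k}\quad\text{is a p-variable}
\end{equation}
for arbitrarily dependent p*-variables $P_1,\dots,P_K$ and weights $w_k\ge0$ summing to one. This leaves open the best multiplier for a given $K$ and, more fundamentally, which merging rules cannot be improved at all.

For p-values, these questions were studied by Vovk and Wang \cite{VW} and Vovk, Wang and Wang \cite{VWW}; see also \cite[Chapter 12]{RW}. It is shown in \cite{VWW} that admissible homogeneous merging functions are generated by calibrators, and that certain strictly convex or strictly concave calibrators generate admissible symmetric ones. Gasparin, Wang and Ramdas \cite{GWR} showed that homogeneity is no restriction at a fixed level, and obtained improvements under exchangeability or randomization. We know of no explicit necessary and sufficient condition for admissibility, for either p-values or p*-values.

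Section \ref{sec:adm} gives such a condition for p*-values, with no assumption of symmetry, smoothness or strict convexity (Theorem \ref{th:main}). One consequence is that a test generated by convex calibrators is admissible as soon as it attains its level. The corresponding statement for p-values is false.

Section \ref{sec:avg} returns to \eqref{eq:wang}. We show that $\e$ can be replaced by
\[
\exp\Big(1-(2-\log4)\sum_{k=1}^K w_k\e^{-1/w_k}\Big),
\]
and that the correction term is asymptotically exact as the weights become small (Theorem \ref{th:weights}). For equal weights we determine the optimal multiplier exactly (Theorem \ref{th:means}). For $K=2$ it is $\sqrt{8\log2}\approx2.35$.

Several ingredients come from earlier work. The link between convex calibrators and p*-values is due to \cite{W}. The use of duality, and of perturbed monotone densities to prove admissibility, follows \cite{VWW}. Our inequalities are the convolution bounds of Blanchet, Lam, Liu and Wang \cite{BLLW}, imposed only at the knots of the calibrators. Couplings with one large and $K-1$ small components appear in \cite{WW11,JHW}. Our main tool, Theorem \ref{th:mix}, extends the joint mixability theorem of Wang and Wang \cite{WW16}, which is used in its proof. Proofs are collected in Appendix \ref{app}.

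\section{P*-values, tests, and merging functions}\label{sec:def}

Fix $K\ge2$ and an atomless probability space. Monotonicity is meant in the weak sense. A \emph{p-variable} satisfies $\p(P\le\alpha)\le\alpha$ for $\alpha\in(0,1)$. A \emph{p*-variable} dominates the standard uniform distribution in the increasing concave order. Equivalently, $P\ge0$ and
\begin{equation}\label{eq:pstar}
\E(v-P)_+\le v^2/2\qquad\text{for all }v\ge0,
\end{equation}
and it is enough to check $v\le1$. In particular $P>0$ a.s. A \emph{p*-vector} $\mathbf P$ consists of $K$ p*-variables with any joint distribution.

\begin{definition}
A \emph{test at level} $\alpha\in(0,1)$ is a Borel lower set $R\subseteq[0,\infty)^K$ such that $\p(\mathbf P\in R)\le\alpha$ for all p*-vectors. Its \emph{size} is the supremum of these probabilities. It is \emph{admissible} if no other test at level $\alpha$ contains it.

A \emph{merging function} is an increasing Borel map $F:[0,\infty)^K\to[0,1]$ such that $\{F\le\alpha\}$ is a test at level $\alpha$ for every $\alpha\in(0,1)$. It is \emph{homogeneous} if these sets equal $\alpha A$ for a single set $A$. It is \emph{admissible} if no other merging function lies below it.
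\end{definition}

Let $\G$ be the set of tuples $g=(g_1,\dots,g_K)$ of convex decreasing functions $g_k:(0,\infty)\to[0,\infty)$ that vanish on $[1,\infty)$ and satisfy $\sum_k\int_0^1g_k=1$. These are weighted convex calibrators. Define
\[
A_g=\Big\{\mathbf p\in[0,\infty)^K:\ \min_kp_k=0\ \text{ or }\ \sum_kg_k(p_k)\ge1\Big\},
\]
and $F_g(\mathbf p)=\inf\{\alpha\in(0,1):\mathbf p\in\alpha A_g\}$, with $\inf\varnothing=1$. The set $A_g$ is closed, so $\{F_g\le\alpha\}=\alpha A_g$.

\begin{proposition}\label{pr:dual}
For every $g\in\G$, the set $\alpha A_g$ is a test at level $\alpha$. Every test at level $\alpha$ is contained in $\alpha A_g$ for some $g\in\G$.
\end{proposition}

For instance, $g_k(p)=w_k(-\log p)_+$ gives \eqref{eq:wang}.

\section{Admissible tests}\label{sec:adm}

\subsection{A characterization of admissibility}

Let $\Sigma_k$ be the set of \emph{knots} of $g_k$. It consists of $0$, $1$, and the points of $(0,1)$ near which $g_k$ is not affine. Consider the condition
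\begin{equation}\label{eq:C}
\sum_{k=1}^K\int_{\beta_k}^{\beta_k+\beta_0}g_k\ \ge\ \beta_0
\quad\text{whenever }\beta_k\in\Sigma_k\text{ and }\beta_0:=1-\sum_{k=1}^K\beta_k>0.\tag{C}
\end{equation}

\begin{theorem}\label{th:main}
For $g\in\G$ and $\alpha\in(0,1)$, the following are equivalent.
\begin{enumerate}[(i)]
\item The test $\alpha A_g$ is admissible.
\item The test $\alpha A_g$ has size $\alpha$.
\item Some p*-vector satisfies $\sum_kg_k(P_k)=1$ a.s.
\item Condition \eqref{eq:C} holds.
\end{enumerate}
In that case $A_g$ determines $g$. Moreover, every test at level $\alpha$ is contained in $\alpha A_g$ for some $g\in\G$ satisfying \eqref{eq:C}.
\end{theorem}

Condition \eqref{eq:C} does not involve $\alpha$, which gives the following.

\begin{corollary}\label{co:merge}
A homogeneous merging function is admissible, among all merging functions, if and only if it equals $F_g$ for some $g\in\G$ satisfying \eqref{eq:C}. Every homogeneous merging function is dominated by such an $F_g$.
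\end{corollary}

For p-values, (ii) does not imply (i). When $K=2$, twice the arithmetic average attains its level and is generated by a convex calibrator, yet the Bonferroni rule dominates it \cite[Section 5]{VWW}.

\subsection{Simple criteria}

For symmetric rules, \eqref{eq:C} reduces to a single inequality.

\begin{proposition}\label{pr:simple}
Let $g\in\G$.
\begin{enumerate}[(i)]
\item If $g_k(0+)\le1$ for all $k$, then $F_g$ is admissible.
\item Suppose that $g_k=f/K$ for all $k$. Let $\ell$ be the largest number in $[0,1/K]$ such that $f$ is affine on $(0,\ell)$. Then $F_g$ is admissible if and only if either $f(0+)\le K$, or
\[
\ell>0\quad\text{and}\quad\int_\ell^{1-(K-1)\ell}f\ \ge\ 1-K\ell .
\]
\end{enumerate}
\end{proposition}

\begin{example}
Take positive weights summing to one. The choice $g_k(p)=2w_k(1-p)_+$ rejects when $\sum_kw_k(p_k\wedge\alpha)\le\alpha/2$ or some $p_k$ is zero. It is admissible, since $P_1=\dots=P_K=1/2$ satisfies Theorem \ref{th:main} (iii).

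The choice $g_k(p)=2(1-p/w_k)_+$ is also admissible. To see this, partition the sample space into events of probabilities $w_k$, and let $P_k$ be $w_k/2$ on the $k$th event and $1$ elsewhere. With equal weights and order statistics $p_{(1)}\le\dots\le p_{(K)}$, this rule is
\[
F_g(\mathbf p)=1\wedge\min_{1\le m\le K}\frac{2K(p_{(1)}+\dots+p_{(m)})}{2m-1}.
\]
It improves on the doubled Bonferroni rule, which is the term $m=1$.
\end{example}

\subsection{Joint mixability up to contraction}

The next result drives the proof of Theorem \ref{th:main}. It tells when marginals with decreasing densities can be coupled to have a constant sum, if they may first be contracted between prescribed quantile levels. The \emph{decreasing quantile function} of $Y$ is the decreasing function on $(0,1)$ that has the distribution of $Y$ under Lebesgue measure.

\begin{theorem}\label{th:mix}
Let $q_1,\dots,q_K$ be continuous, convex and decreasing on $[0,1]$, with $\sum_k\int_0^1q_k=1$. Let $\Sigma_k\subseteq[0,1]$ be arbitrary closed sets containing $0$ and $1$. Then \eqref{eq:C} holds, with $q$ in place of $g$, if and only if there exist $Y_1,\dots,Y_K$ with $\sum_kY_k=1$ whose decreasing quantile functions $y_k$ satisfy
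\begin{equation}\label{eq:maj}
\int_0^vy_k\le\int_0^vq_k\quad\text{for }v\in[0,1],\quad\text{with equality for }v\in\Sigma_k .
\end{equation}
\end{theorem}

When every $\Sigma_k$ is $[0,1]$, no contraction is allowed and we are in the setting of \cite{WW16}.

\section{Averages of p*-values}\label{sec:avg}

\subsection{Weighted geometric averages}

For positive weights $w$ summing to one, let $b(w)$ be the smallest $b$ such that $b\prod_kP_k^{w_k}$ is a p-variable for all p*-vectors. Thus \eqref{eq:wang} says that $b(w)\le\e$. Write $S(w)=\sum_kw_k\e^{-1/w_k}$.

\begin{theorem}\label{th:weights}
For all $K$ and $w$,
\[
\log b(w)\le1-(2-\log4)S(w).
\]
Moreover, $(1-\log b(w))/S(w)\to2-\log4$ as $\max_kw_k\to0$.
\end{theorem}

Jensen's inequality gives $S(w)\ge\e^{-K}$. Hence $\exp(1-(2-\log4)\e^{-K})$ is a valid multiplier for all weights. By conditioning, this covers the random weights independent of $\mathbf P$ that are allowed in \cite{W}.

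\subsection{Exact constants for equal weights}

For real $r\le1$, let $\phi(p)=-p^r/r$, with $\phi(p)=-\log p$ if $r=0$. The power mean is $M_r(\mathbf p)=\phi^{-1}(K^{-1}\sum_k\phi(p_k))$. Let $b_{r,K}$ be the smallest $b$ such that $bM_r(\mathbf P)$ is a p-variable for all p*-vectors.

Put $n=K-1$. Given $\mu>0$ and $y\ge\mu$, define $x(y)$ by
\[
\phi(x(y))+n\phi(y)=K\phi(\mu),
\]
with $x(y)=0$ if there is no positive solution. We look for $\mu>0$ and $c\in(0,1/K]$ such that, with $d=1-nc$,
\begin{gather}
\int_0^cx(1-nu)\d u=\frac{c^2}2,\label{eq:top}\\
\text{either}\quad c<\frac1K\ \text{ and }\ \frac1{d-c}\int_c^d\phi=\phi(\mu),\qquad\text{or}\quad c=\frac1K\ge\mu.\label{eq:mid}
\end{gather}

\begin{theorem}\label{th:means}
\begin{enumerate}[(i)]
\item If $1/n\le r\le1$, then $b_{r,K}=(1+r)^{1/r}$. Put $f(p)=(1+1/r)(1-p^r)_+$.
\item If $r<1/n$, then \eqref{eq:top}--\eqref{eq:mid} has a solution, and $b_{r,K}=1/\mu$ for any solution. We have $x(d)\le c$. Let $L$ be the line through the graph of $\phi$ at $x(d)$ and $c$, or the tangent if these points coincide. Put
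\[
\psi(p)=\begin{cases}L(p),&0<p\le c,\\ \phi(p),&c\le p\le d,\\ \{K\phi(\mu)-L(x(p))\}/n,&d\le p\le1,\end{cases}
\qquad f(p)=\frac{\psi(p\wedge1)-\psi(1)}{\phi(\mu)-\psi(1)}.
\]
\end{enumerate}
In both cases $g=(f/K,\dots,f/K)$ belongs to $\G$, and $F_g$ is admissible and strictly dominates $(b_{r,K}M_r)\wedge1$.
\end{theorem}

The constant in (i) is the one found for p-values in \cite{VW}.

\begin{example}[Geometric average]
Let $r=0$, so that $x(y)=\mu^Ky^{-n}$. For $K=2$, the choice $c=1/2$ and $\mu^2=1/(8\log2)$ solves the system. Hence $b_{0,2}=\sqrt{8\log2}$. For $K\ge3$, the second alternative in \eqref{eq:mid} is excluded by $b_{0,K}<\e<K$, and the system reads
\[
\log\mu=\frac{d\log d-c\log c}{d-c}-1,\qquad \mu^K(d^{2-K}-1)=\binom{K-1}2c^2 .
\]
Numerically, $b_{0,K}\approx2.59,\ 2.68,\ 2.71$ for $K=3,4,5$.
\end{example}

\section{Conclusion}

We have classified the admissible nonrandomized tests, and the admissible homogeneous merging functions, for arbitrarily dependent p*-values. The multiplier $\e$ in \eqref{eq:wang} is never optimal for finite $K$.

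Some questions remain. For unequal weights we have the asymptotic behaviour of $b(w)$ but no exact formula, and we have not shown that equal weights maximize it. Admissible merging functions that are not homogeneous are not classified. Finally, all our rules are valid for mid p-values, but their optimality is proved only over the full class of p*-values.

\appendix
\section{Proofs of all results}\label{app}

\subsection{Preliminaries}

We use the following observation, which is immediate from \eqref{eq:pstar}.
\begin{enumerate}
\item[(S)] Let $\mathbf P$ be a p*-vector and $\lambda\in(0,1)$. The vector equal to $\lambda\mathbf P$ on an independent event of probability $\lambda$, and to $(1,\dots,1)$ elsewhere, is a p*-vector.
\end{enumerate}

By \cite[Theorem 3.2]{WW16}, distributions with decreasing densities on bounded intervals $[a_k,b_k]$ and means $\mu_k$ admit a coupling with constant sum if and only if $\max_k(b_k-a_k)\le\sum_k(\mu_k-a_k)$. We need this in the following form.

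\begin{lemma}\label{le:WW}
Let $q_k$ be continuous, convex and decreasing on $[0,T]$, with $\sum_k\int_0^Tq_k=mT$. Suppose that $q_k(0)+\sum_{j\ne k}q_j(T)\le m$ for all $k$. Then there are $U_1,\dots,U_K$, uniform on $[0,T]$, with $\sum_kq_k(U_k)=m$.
\end{lemma}

\begin{proof}
If each $q_k$ is strictly decreasing, this is the quoted theorem. In general, add $\epsilon(T-u)$ to each $q_k(u)$. This preserves the inequalities because $K\ge2$. Then take a weak limit as $\epsilon\downarrow0$.
\end{proof}

\begin{lemma}\label{le:sym}
Let $n=K-1$, $c\in(0,1/K]$ and $d=1-nc$, and let $\phi$ be continuous, convex and decreasing on $(0,1]$. Let $\xi:[0,c]\to(0,c]$ be increasing, with $\int_0^v\xi\ge v^2/2$ for $v\le c$ and equality at $v=c$. Suppose that
\[
\phi(\xi(u))+n\phi(1-nu)=Km\qquad\text{for }u\in[0,c].
\]
If $c<1/K$, suppose also that $\phi$ has average $m$ on $[c,d]$ and that $\phi(c)+n\phi(d)\le Km$. Then some p*-vector satisfies $\sum_k\phi(P_k)=Km$ a.s.
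\end{lemma}

\begin{proof}
With probability $Kc$, choose $k$ uniformly and $u$ uniformly in $[0,c]$, and set $P_k=\xi(u)$ and $P_j=1-nu$ for $j\ne k$. Otherwise use the coupling of uniform variables on $[c,d]$ given by Lemma \ref{le:WW}. Each marginal is the uniform distribution with its part on $[0,c]$ replaced by a measure that is smaller in convex order. So \eqref{eq:pstar} holds.
\end{proof}

\subsection{Proof of the result in Section \ref{sec:def}}

\begin{proof}[Proof of Proposition \ref{pr:dual}]
We can write $g_k(p)=\int(v-p)_+\,g_k''(\mathrm dv)$, where $g_k''$ is a measure on $(0,1]$. By \eqref{eq:pstar}, $\E g_k(P_k/\alpha)\le\alpha\int_0^1g_k$. Markov's inequality gives the first claim.

Let $R$ be a nonempty test at level $\alpha$. If $\mathbf p$ is a positive point of its closure, then $\lambda\mathbf p\in R$ for all $\lambda<1$. By (S) the closure is a test, so assume that $R$ is closed. Put $R_1=R\cap[0,1]^K$. Let $\mathcal H$ be the convex set of tuples $h$ of continuous convex decreasing functions on $[0,\infty)$ that vanish on $[1,\infty)$ and satisfy $\sum_k\int h_k\le\alpha$.

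Take a probability measure $\nu$ on $R_1$ and $m\in(\alpha,1)$. The measure $m\nu+(1-m)\delta_{(1,\dots,1)}$ is not the law of a p*-vector. Hence $m\int(v-p_k)_+\d\nu>v^2/2$ for some $k$ and $v\in(0,1]$. Choosing $h_k(p)=2\alpha(v-p)_+/v^2$ and the other components zero, and letting $m\downarrow\alpha$, we get $\sup_{h\in\mathcal H}\int\sum_kh_k(p_k)\d\nu\ge1$.

The set of such $\nu$ is compact and convex, and the integral is bilinear and continuous in $\nu$. The minimax theorem \cite{F} gives $\sup_{h\in\mathcal H}\min_{R_1}\sum_kh_k(p_k)\ge1$. Since $h_k(p)\le\alpha/p$, a maximizing sequence has a subsequence converging pointwise on $(0,\infty)$. Its limit $h$ is convex and decreasing, has total integral at most $\alpha$, and satisfies $\sum_kh_k(p_k)\ge1$ at all positive points of $R$.

The bound on the integral and continuity imply $s:=\sum_kh_k(\alpha)<1$. The functions $(h_k(\alpha p)-h_k(\alpha))_+/(1-s)$ vanish for $p\ge1$ and have total integral at most one. Any $g\in\G$ above them satisfies $R\subseteq\alpha A_g$.
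\end{proof}

\subsection{Proofs of results in Section \ref{sec:adm}}

We begin with Theorem \ref{th:mix}. Its proof splits the problem at tight inequalities, as in the usual proof of Hall's marriage theorem.

\begin{proof}[Proof of Theorem \ref{th:mix}]
\emph{Necessity.} Let $E_k$ be an event of probability $\beta_k$ on which $Y_k$ takes its largest values. Let $E$ be an event of probability $\beta_0$ disjoint from all the $E_k$. By \eqref{eq:maj},
\[
\E[Y_k;E]=\E[Y_k;E\cup E_k]-\E[Y_k;E_k]\le\int_{\beta_k}^{\beta_k+\beta_0}q_k .
\]
Summing over $k$ gives \eqref{eq:C}. This argument does not need $q_k$ to be bounded.

\emph{Sufficiency.} We may assume that each $\Sigma_k$ is finite. The general case follows by taking finite subsets that increase to a dense subset, and a weak limit of the laws of $(Y_1,\dots,Y_K)$.

For the induction, allow any interval $[0,T]$, with $\sum_k\int_0^Tq_k=T$ and $0,T\in\Sigma_k$. The intervals between consecutive points of $\Sigma_k$ are called \emph{cells}. For $\beta\ge0$ with $|\beta|:=\sum_k\beta_k\le T$, put $d_k=T-|\beta|+\beta_k$. The intervals $[\beta_k,d_k]$ form the \emph{middle} of $\beta$, and their complements form its \emph{outer part}. Define
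\begin{align}
\Phi(\beta)&=\sum_k\Big(\int_0^{\beta_k}q_k+\int_{d_k}^Tq_k\Big)-|\beta|,\label{eq:Phi}\\
D_k(\beta)&=\partial_k\Phi(\beta)=q_k(\beta_k)+\sum_{j\ne k}q_j(d_j)-1.\notag
\end{align}
Each $D_k$ is convex, and $\Phi(\beta)=0$ if $|\beta|\in\{0,T\}$. A \emph{constraint} is a vector $\beta\in\prod_k\Sigma_k$ with $0<|\beta|<T$. It is \emph{satisfied} if $\Phi(\beta)\le0$ and \emph{tight} if $\Phi(\beta)=0$. Condition \eqref{eq:C} says that all constraints are satisfied.

A \emph{portion} is a tuple of measures on $[0,T]$ of equal mass, each bounded by Lebesgue measure. A \emph{mix} of a portion is a measure on the hyperplane $\sum_ky_k=1$ whose $k$th marginal is a sum of measures, one for each cell. Each summand must be smaller in convex order than the image under $q_k$ of the portion's $k$th measure on that cell. Mixes can be added, countably often. For $T=1$, a mix of the whole gives \eqref{eq:maj}. We prove two statements together by induction on $N$.
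\begin{enumerate}
\item[(W)] If there are at most $N$ constraints, all satisfied, then the whole has a mix.
\item[(O)] If $\beta^*$ is a tight constraint and there are at most $N$ other constraints $\beta\le\beta^*$, all satisfied, then the outer part of $\beta^*$ has a mix.
\end{enumerate}
Call the constraints counted by $N$ \emph{relevant}. Call every index \emph{eligible} in (W), and those with $\beta_k^*>0$ in (O).

\emph{Step 1: splitting.} Suppose that a relevant constraint $\gamma$ is tight. Its outer part has a mix by (O) and the induction hypothesis. Its middle, translated to $[0,T-|\gamma|]$, is a problem of the same kind. The constraints of that problem are the vectors $\beta-\gamma$, where $\beta\ge\gamma$ is a constraint different from $\gamma$, and their values are $\Phi(\beta)$. Fewer of them are relevant, with $\beta^*-\gamma$ replacing $\beta^*$ in (O). Induction completes the proof in this case. Assume from now on that no relevant constraint is tight.

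\emph{Step 2: removing a portion.} Let $k$ be eligible with $D_k(0)>0$. Let $[0,\ell]$ be its first cell and $e_k$ the $k$th unit vector. Put $Z(u)=\sum_{j\ne k}q_j(T-u)$, which is convex and increasing. Since $\Phi(\ell e_k)\le0$, the function
\[
\Phi(ae_k)=\int_0^a(q_k+Z-1)
\]
has a first positive zero $a^*\le\ell$. Also, $q_k$ is not constant, so its average over $[0,a]$ is strictly decreasing in $a$. For each $\epsilon\in(0,a^*]$ there is therefore a unique $a\in[\epsilon,a^*]$, continuous in $\epsilon$ and bounded away from zero, with
\[
\frac1a\int_0^aq_k+\frac1\epsilon\int_0^\epsilon Z=1.
\]
Put $\rho=\epsilon/a$ and $\chi(u)=q_k(u)+Z(\rho u)-1$. Then $\chi$ is convex, $\chi(0)>0$, $\int_0^a\chi=0$ and $\chi(u)\le D_k(ue_k)$.

We claim that $\int_0^v\chi\ge0$ for $v\le a$. If $a=a^*$, the two sides of the last inequality have equal integrals on $[0,a]$. They then coincide there, and the claim follows from the definition of $a^*$. If $a<a^*$, then $\chi(a)\le0$. Otherwise convexity would give $\chi>0$ on $[a,a^*]$, and so $\Phi(a^*e_k)>\Phi(ae_k)>0$. Thus $\chi$ changes sign once on $[0,a]$, from positive to negative, which proves the claim.

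For $u$ uniform on $[0,a]$, the claim says that $1-Z(\rho u)$ is smaller than $q_k(u)$ in convex order. Take the image of $\rho\d u$ on $[0,a]$ under the map with $k$th coordinate $1-Z(\rho u)$ and other coordinates $q_j(T-\rho u)$. It is a mix of the portion consisting of a fraction $\rho$ of $[0,a]$ for $k$, and of $[T-\epsilon,T]$ for each $j\ne k$. In (O), this portion lies in the outer part of $\beta^*$.

What remains is a problem on $[0,T-\epsilon]$. The functions $q_j$ and their cells are restricted to this interval. The function $q_k$ is replaced by
\[
q_k\big(u/(1-\rho)\big)\ \text{ for }u<a-\epsilon,\qquad q_k(u+\epsilon)\ \text{ for }u\ge a-\epsilon,
\]
which is again convex and decreasing. The positive points of $\Sigma_k$ move down by $\epsilon$. In (O), the vector $\beta^*-\epsilon e_k$ has the same middle as $\beta^*$ had, so it is tight or zero. If it is zero, we are done.

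No new constraint arises. The values of the relevant constraints vary continuously with $\epsilon$, and a constraint can disappear only when its value is zero. If some value reaches zero, stop at the first such $\epsilon$. The remaining problem satisfies its relevant constraints, and it has either fewer of them or a tight one. We then conclude by induction or by Step 1. Otherwise take $\epsilon=a^*$, so that $\rho=1$ and exactly the middle of $a^*e_k$ remains.

\emph{Step 3: passing to the limit.} Go through the indices cyclically, applying Step 2 whenever possible. If it never stops in the way just described, we obtain mixes of the outer parts of an increasing sequence $\beta^{(i)}\to\beta^\infty$, and hence of the outer part of $\beta^\infty$. We may assume that something is left to mix.

Suppose that $k$ is still eligible in the limit and $D_k(\beta^\infty)>0$. Then $D_k>0$ on a neighbourhood of $\beta^\infty$. Every sufficiently late step for $k$ would leave this neighbourhood, contradicting convergence. So, after passing to the middle of $\beta^\infty$, we have $D_k(0)\le0$ for all eligible $k$. In (W), Lemma \ref{le:WW} finishes the proof.

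In (O), write $\beta^*=s^*\theta$ with $|\theta|=1$ and $0<s^*<T$. The convex function $s\mapsto\sum_k\theta_kD_k(s\theta)$ is nonpositive at $0$ and has integral zero on both $[0,s^*]$ and $[s^*,T]$. It therefore vanishes identically. Hence, for eligible $k$, the function $D_k(s\theta)$ is affine in $s$ and zero at $s=0$. The numbers $D_k(T\theta)$ are all equal, so they are zero too. Thus $D_k(s\theta)=0$ for all $s$ and all eligible $k$. For $s\in[0,s^*]$ and each $k$, give mass $\theta_k\d s$ to the point with $k$th coordinate $q_k(s\theta_k)$ and other coordinates $q_j(T-s+s\theta_j)$. This is a mix of the outer part of $\beta^*$.
\end{proof}

From now on $T=1$, and $\Phi_q$ denotes the function \eqref{eq:Phi} built from $q$. Suppose that $g\in\G$ satisfies \eqref{eq:C}. Then each $g_k$ is bounded. Otherwise its knots would accumulate at $0$, and $\Phi_g(ve_k)>0$ for small knots $v$. We extend $g_k$ continuously to $0$. The next lemma shows that dilating the knots makes \eqref{eq:C} uniformly strict.

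\begin{lemma}\label{le:slack}
If $g\in\G$ satisfies \eqref{eq:C}, there is $c>0$ such that
\[
\Phi_g((1+\eta)\beta)\le-c\,\eta\,s^2(1-s)
\]
for all constraints $\beta$ and all $\eta\in(0,1)$ with $s:=(1+\eta)|\beta|<1$.
\end{lemma}

\begin{proof}
Let $\theta=\beta/|\beta|$ and
\[
J_\theta(u)=\sum_k\big\{\theta_kg_k(u\theta_k)+(1-\theta_k)g_k(1-u+u\theta_k)\big\}.
\]
This function is convex, $\int_0^1J_\theta=1$, and $\Phi_g(u\theta)=\int_0^u(J_\theta-1)$. Hence
\[
\Psi(u):=\frac{\Phi_g(u\theta)}{u(1-u)}=\int_0^1\{J_\theta(tu)-J_\theta(1-t+tu)\}\d t .
\]
Since $J_\theta'$ is increasing,
\begin{align*}
-\Psi'(u)&=\int_0^1t\{J_\theta'(1-t+tu)-J_\theta'(tu)\}\d t\\
&\ge\int_0^{1/2}t\{J_\theta'(1-t)-J_\theta'(t)\}\d t=1-J_\theta(1/2).
\end{align*}
The last quantity is nonnegative and continuous in $\theta$. It vanishes only if $J_\theta$ is affine, which requires each $g_k$ to be affine on $[0,\theta_k]$ and on $[\theta_k,1]$.

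If some $g_k$ has two knots in $(0,1)$, this never happens, and compactness of the simplex gives a positive lower bound. Otherwise there are finitely many constraints. Each of them has a knot $\beta_k\in(0,\theta_k)$, so we again get a positive lower bound. The lemma follows from $\Psi(|\beta|)\le0$ and $s-|\beta|\ge\eta s/2$.
\end{proof}

\begin{lemma}\label{le:rigid}
If $g\in\G$ satisfies \eqref{eq:C}, $h\in\G$ and $A_g\subseteq A_h$, then $h=g$.
\end{lemma}

\begin{proof}
Let $m_k=g_k(0)$. Define increasing functions by $H_k(0)=0$ and $H_k(y)=h_k(g_k^{-1}(y))$ for $0<y<m_k$. The inclusion $A_g\subseteq A_h$ gives, on these domains,
\begin{equation}\label{eq:plane}
\sum_kH_k(y_k)\ge1\qquad\text{whenever }\sum_ky_k=1 .
\end{equation}
A \emph{gap} of a closed set is a bounded component of its complement. Under \eqref{eq:maj}, we have $y_k=q_k$ a.e.\ on $\Sigma_k$. On each gap $I$ of $\Sigma_k$ we have $\int_I\varphi(y_k)\le\int_I\varphi(q_k)$ for convex $\varphi$. If $q_k$ is nonconstant, then also $Y_k<q_k(0)$ a.s.

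\emph{Step 1: zeros.} Apply Theorem \ref{th:mix} to $g$ and its knots. On a gap $(a,b)$, either $g_k=y_k=0$, or both take values in $(g_k(b),g_k(a))$. In the second case $H_k$ is convex on that interval, because $g_k$ is affine on the gap. So \eqref{eq:plane} gives
\[
1\le\sum_k\E H_k(Y_k)\le\sum_k\int_{\{g_k>0\}}h_k\le1 .
\]
Thus $h_k=0$ wherever $g_k=0$. It follows that $h_k=H_k\circ g_k$ on $(0,1]$ and that $H_k$ is continuous. Indices with $m_k=0$ are now settled. We leave them unperturbed and omit them below.

\emph{Step 2: a variational inequality.} For $U$ uniform on $[0,1]$, the function $V_k(y)=\p(g_k(U)>y)$ is convex on $[0,m_k]$. Hence the law of $g_k(U)$ is a mixture of the uniform laws on $[0,b]$, with respect to a probability measure $\pi_k(\mathrm db)$ on $[0,m_k]$. Here $b=0$ stands for the point mass at $0$. The support of $\pi_k$ contains $m_k$, and $H_k$ is convex on any open interval that misses this support.

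Let $B_k$ consist of $(0,m_k)$ and those of its endpoints that are atoms of $\pi_k$. Let $\bar H_k(b)$ be the average of $H_k$ on $[0,b]$, with $\bar H_k(0)=0$. Then $\int\bar H_k\d\pi_k=\int_0^1h_k$, and $\bar H_k$ is finite on $B_k$. Consider signed measures $\sigma_k$ of total mass zero, carried by a compact subset of $B_k$, whose negative part is at most a multiple of $\pi_k$. We claim that
\begin{equation}\label{eq:var}
\sum_k\int b\,\sigma_k(\mathrm db)=0\quad\Longrightarrow\quad\sum_k\int\bar H_k\d\sigma_k\ge0 .
\end{equation}

For small $\epsilon>0$, let $q_k$ be the decreasing quantile function of the mixture with respect to $\pi_k+\epsilon\sigma_k$. It is continuous and convex, and $\sum_k\int q_k=1$. Below, $C$ denotes constants that do not depend on $\epsilon$. The survival function of this mixture is $V_k+\epsilon\zeta_k$, where
\[
\zeta_k(y)=\int_{b>0}(1-y/b)_+\,\sigma_k(\mathrm db),\qquad|\zeta_k|\le C\min(V_k,1-V_k).
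\]
Indeed, either $\zeta_k$ vanishes near $m_k$, or $m_k$ is an atom of $\pi_k$ and $V_k(y)\ge\pi_k(\{m_k\})(1-y/m_k)$. Likewise, either $0$ is an atom and $1-V_k$ is bounded away from zero, or $|\zeta_k(y)|\le Cy$ while $1-V_k(y)\ge y/m_k$.

Consequently $q_k(u)=g_k(u')$ for some $u'$ with $|u'-u|\le C\epsilon\min(u,1-u)$. If $m_k$ is an atom, then $g_k$ is Lipschitz. If it is not, then $q_k=g_k$ on a fixed neighbourhood of $0$, and $g_k$ is Lipschitz away from $0$. In both cases
\[
|q_k(u)-g_k(u)|\le C\epsilon\min(u,1-u).
\]
Integrating over the outer part or over the middle gives $|\Phi_q(\beta)-\Phi_g(\beta)|\le C\epsilon s^2(1-s)$ for every $\beta\ge0$ with $s=|\beta|<1$.

Take $\eta$ to be a sufficiently large fixed multiple of $\epsilon$. By Lemma \ref{le:slack}, $q$ satisfies \eqref{eq:C} with the sets $\big((1+\eta)\Sigma_k\cap[0,1]\big)\cup\{1\}$. Moreover,
\[
g_k((1+\eta)u)\le q_k(u)\le g_k(u/(1+\eta)).
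\]
Apply Theorem \ref{th:mix} with these sets. Their gaps are $I=(1+\eta)(a,b)\cap(0,1)$, where $(a,b)$ is a gap of $\Sigma_k$. For $u=(1+\eta)v\in I$ we have $q_k(u)\le g_k(v)$. So $y\mapsto H_k(y\vee g_k(b))$ is convex on the range of $q_k$ over $I$, and
\[
\int_IH_k(y_k)\le\int_IH_k\big(q_k\vee g_k(b)\big).
\]
The difference $H_k(q_k(u)\vee g_k(b))-H_k(q_k(u))$ is zero if $(1+\eta)^2v\le b$. It is always at most
\[
h_k(v)-h_k((1+\eta)^2v)\le3\eta\,v|h_k'(v)| .
\]
Since $\int_0^1v|h_k'(v)|\d v=\int_0^1h_k<\infty$, dominated convergence shows that the integral of this difference over all gaps is $o(\eta)$. By \eqref{eq:plane},
\[
1\le\sum_k\int_0^1H_k(q_k)+o(\epsilon)=1+\epsilon\sum_k\int\bar H_k\d\sigma_k+o(\epsilon),
\]
which proves \eqref{eq:var}.

\emph{Step 3: the functions $H_k$ are affine.} Suppose first that $\pi_k=\delta_{m_k}$ for all $k$. Then each $H_k$ is convex and $\sum_km_k/2=1$. By \eqref{eq:plane} and Jensen's inequality,
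\[
1\le\sum_kH_k(m_k/2)\le\sum_k\bar H_k(m_k)=1 .
\]
So each $H_k$ is linear. Since \eqref{eq:plane} holds with equality at the interior point $(m_k/2)_k$, the slopes are equal. They equal one because $h\in\G$.

In every other case, the first sum in \eqref{eq:var} takes both signs as $\sigma$ ranges over its convex cone. Hence there is a real $\lambda$ with $\sum_k\int(\bar H_k(b)-\lambda b/2)\,\sigma_k(\mathrm db)\ge0$ for all such $\sigma$. Moving mass of $\pi_k$ to a single point of $B_k$ shows that there are constants $c_k$ with
\[
\bar H_k(b)-\lambda b/2\ge c_k\quad\text{on }B_k,\quad\text{with equality $\pi_k$-a.e.}
\]
Put $r_k(y)=H_k(y)-c_k-\lambda y$. Then $\int_0^br_k\ge0$ for $b\in B_k$, with equality on the support of $\pi_k$. By differentiation, $r_k=0$ at points of the support in $(0,m_k)$. Also $r_k(0)=0$ if $0$ is an atom.

On a gap $(b,b')$ of the support, $r_k$ is convex and $r_k(b)=0$. Its integrals from $b$ are nonnegative, so $r_k\ge0$ there. Its integral over the gap is zero, so $r_k=0$ there. Therefore $r_k=0$ on $[t_k,m_k)$, where $t_k$ is the smallest point of the support.

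If $t_k>0$, then on $[0,t_k)$ the function $r_k$ is convex, has integral zero, and satisfies $r_k(t_k-)\le0$. By Jensen's inequality, $r_k(t_k/2)\le0$. So in all cases $r_k\le0$ on $[t_k/2,m_k)$. Moreover, by convexity, either $r_k\equiv0$, or $t_k>0$ and $r_k<0$ on $(t_k/2,t_k)$.

Integrating against $\pi_k$ and summing gives $\sum_kc_k+\lambda=1$. Thus \eqref{eq:plane} says that $\sum_jr_j(y_j)\ge0$ whenever $\sum_jy_j=1$. Suppose that $r_k\not\equiv0$. We have
\[
\sum_jt_j/2<1<t_k+\sum_{j\ne k}m_j .
\]
The first inequality holds because the means of the $\pi_j$ sum to $2$ and some $\pi_j$ is not a point mass. The second holds because, in Step 1, $Y_k<t_k$ with positive probability. We can therefore choose $y_k\in(t_k/2,t_k)$ and $y_j\in[t_j/2,m_j)$, $j\ne k$, with sum one. Then $\sum_jr_j(y_j)<0$, a contradiction.

Hence every $r_k$ vanishes. Since $H_k(0)=0$, we get $c_k=0$ and $\lambda=1$, that is, $h=g$.
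\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i)$\Rightarrow$(ii). If the size is smaller than $\alpha$, Proposition \ref{pr:dual} gives $\alpha A_g\subseteq\alpha'A_h$ for some $\alpha'<\alpha$ and $h\in\G$. The set $A_h$ meets the diagonal in a bounded segment of positive length. So $\alpha'A_h\subsetneq\alpha A_h$, contradicting (i).

(ii)$\Rightarrow$(iii). The laws of $[0,1]^K$-valued p*-vectors form a compact set, and $\alpha A_g$ is a closed lower set. Hence some p*-vector has $\p(\mathbf P\in\alpha A_g)=\alpha$. Conditionally on this event, $\mathbf P/\alpha$ satisfies \eqref{eq:pstar} and lies in $A_g$. The variable $\sum_kg_k(P_k/\alpha)$ is then at least one and has conditional mean at most one. So it equals one.

(iii)$\Rightarrow$(iv). Let $Y_k=g_k(P_k)$. For $t\ge0$ the function $(g_k-t)_+$ is convex and decreasing, so $\E(Y_k-t)_+\le\int_0^1(g_k-t)_+$. This gives the inequalities in \eqref{eq:maj} with $q=g$.

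Since $\sum_k\E Y_k=1$, equality holds in \eqref{eq:maj} at $v=1$, and in \eqref{eq:pstar} on the support of $g_k''$. At a knot $v\in(0,1)$, the convex function $u\mapsto\E(u-P_k)_+$ touches $u^2/2$ from below. It therefore has derivative $v$ there, that is, $\p(P_k\le v)=v$. It follows that
\[
\E[(u-P_k)_+;P_k\le v]=\int_0^v(u-p)_+\d p
\]
for all $u$ in the support of $g_k''$. Integrating against $g_k''$ gives equality in \eqref{eq:maj} at $v$. The necessity argument for Theorem \ref{th:mix} now yields \eqref{eq:C}.

(iv)$\Rightarrow$(i). By Proposition \ref{pr:dual}, a test containing $\alpha A_g$ lies in some $\alpha A_h$. By Lemma \ref{le:rigid}, $h=g$. The same lemma shows that $A_g$ determines $g$.

For the last claim, let $R$ be a test at level $\alpha$. Among the $g\in\G$ with $R\subseteq\alpha A_g$, maximize the volume of $A_g\cap[0,1]^K$. A maximizing sequence has a pointwise convergent subsequence, whose limit has total integral at most one. By Fatou's lemma, any member $g$ of $\G$ above this limit is a maximizer. If $A_h\supsetneq A_g$, then $A_h\setminus A_g$ contains an open box in $[0,1]^K$, which is impossible. So $\alpha A_g$ is admissible by Proposition \ref{pr:dual}, and \eqref{eq:C} holds.
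\end{proof}

\begin{proof}[Proof of Corollary \ref{co:merge}]
If \eqref{eq:C} holds and $F\le F_g$ is a merging function, then $\{F\le\alpha\}=\alpha A_g$ for every $\alpha\in(0,1)$. So $F=F_g$. Conversely, if $\{F\le\alpha\}=\alpha A$ for all $\alpha$, then $A\subseteq A_g$ for some $g$ satisfying \eqref{eq:C}. Hence $F_g\le F$, with equality if $F$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:simple}]
By Theorem \ref{th:main} and Corollary \ref{co:merge}, $F_g$ is admissible if and only if the four conditions of the theorem hold. Part (i) follows from Lemma \ref{le:WW}.

For (ii), assume \eqref{eq:C}. If $\ell=0$, apply it to $\beta=ve_1$ with knots $v\downarrow0$ to get $f(0+)\le K$. If $0<\ell<1/K$, apply it to $\beta=(\ell,\dots,\ell)$. If $\ell=1/K$, the stated inequality is trivial.

For the converse, by (i) we may assume $f(0+)>K$, so that $\ell>0$. With $n=K-1$, put $G(u)=f(u)+nf(1-nu)-K$. Then $G(0+)>0$ and $\int_0^\ell G\le0$. Let $c\le\ell$ be the first positive zero of $v\mapsto\int_0^vG$, so that $G(c)\le0$. Let $-s<0$ be the slope of $f$ on $(0,\ell)$. Lemma \ref{le:sym} applies with $\phi=f$, $m=1$ and $\xi(u)=u+G(u)/s$. It gives condition (iii) of Theorem \ref{th:main}.
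\end{proof}

\subsection{Proofs of results in Section \ref{sec:avg}}

Let $M$ be any of the averages considered. If $\{M\le\mu\}\subseteq A_g$ for some $g\in\G$, then $1/\mu$ is a valid multiplier by Proposition \ref{pr:dual}. If some p*-vector has $M(\mathbf P)\le\mu$ a.s., then (S) shows that no smaller multiplier is valid.

\begin{proof}[Proof of Theorem \ref{th:weights}]
Write $S=S(w)$ and $t=1-(2-\log4)S$. Since $S\le1/\e$, we have $t>\log2$. Hence $a_k:=\e^{-t/w_k}<1/2$. Let $g_k(p)=(w_k/t)(-\log p)_+$ for $p\ge2a_k$. On $(0,2a_k]$, let $g_k$ be the line that agrees with this expression at $a_k$ and $2a_k$. Then $g_k$ is convex and decreasing, and
\[
\sum_k\int_0^1g_k=\frac1t\Big(1-(2-\log4)\sum_kw_ka_k\Big)\le1 .
\]
We have $g_k\ge1$ on $(0,a_k]$ and $g_k(p)\ge-(w_k/t)\log p$ for $p\ge a_k$. So $\prod_kp_k^{w_k}\le\e^{-t}$ implies $\sum_kg_k(p_k)\ge1$. Scaling $g$ up to a member of $\G$ gives $\log b(w)\le t$.

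For the lower bound, let $\bar w=\max_kw_k\to0$, and note that $\bar w\e^{-1/\bar w}\le S\le\e^{-1/\bar w}$. Fix $\kappa>2-\log4$ and put $\tau=1-\kappa S$. Define $\beta_k$ and $q_k$ as follows.
\begin{itemize}
\item If $w_k\ge\bar w/3$, let $\beta_k=2\e^{-\tau/w_k}=(2+o(1))\e^{-1/w_k}$ and $q_k(u)=-w_k\log u$.
\item Otherwise let $\beta_k=0$. Let $q_k$ be $-w_k\log u$, with its part on $[0,\gamma_k]$ replaced by the tangent at $\gamma_k=\e^{-1/(2w_k)}$.
\end{itemize}
The tangents reduce the total integral by at most $\e^{-3/(2\bar w)}=o(S)$. Also $|\beta|=O(\e^{-1/\bar w}/\bar w)$, so $|\beta|=o(\bar w)$ and $|\beta|^2=o(S)$. With $d_k=1-|\beta|+\beta_k$, for small $\bar w$ we get
\[
\sum_k\int_{\beta_k}^{d_k}q_k=1-\sum_k\beta_k\{\tau+(1-\log2)w_k\}-o(S)\ge\tau(1-|\beta|).
\]
The value $q_k(\beta_k)$ is $\tau-w_k\log2$ in the first case and $1/2+w_k$ in the second. Since $\sum_jq_j(d_j)=O(|\beta|)$, we have $q_k(\beta_k)+\sum_{j\ne k}q_j(d_j)\le\tau$ for all $k$.

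On an event of probability $1-|\beta|$, use Lemma \ref{le:WW} to take $P_k$ uniform on $[\beta_k,d_k]$ with $\sum_kq_k(P_k)\ge\tau$. Divide the complement into events $E_k$ of probabilities $\beta_k$. Let $P_k=\beta_k/2$ on $E_k$, and let $P_k$ be uniform on $[d_k,1]$ on the union of the other $E_j$. This gives a p*-vector with $\prod_kP_k^{w_k}\le\e^{-\tau}$ a.s. Hence $\log b(w)\ge1-\kappa S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:means}]
In each case we show that $\{M_r\le\mu\}\subseteq A_g$, and that some p*-vector has $M_r(\mathbf P)=\mu$ a.s. This gives $b_{r,K}=1/\mu$. The same vector lies in $A_g$ and so satisfies Theorem \ref{th:main} (iii). Hence $F_g$ is admissible. The domination is strict because membership of $A_g$ is unchanged when a coordinate increases beyond $1$, which is not true of $\{M_r\le\mu\}$.

(i) Take $\mu=(1+r)^{-1/r}$. The inclusion follows from $f(p)\ge(1+1/r)(1-p^r)$. Since $f(0+)\le K$, Lemma \ref{le:WW} gives uniform variables with $M_r=\mu$.

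(ii) \emph{Existence of a solution.} For $c<1/K$, define $\mu=\mu(c)$ by the first alternative in \eqref{eq:mid}, and put $\mu(1/K)=1/K$. This is continuous in $c$. As $c\downarrow0$, we have $x(1)/c\to\infty$. For $0<r<1/n$, this holds because $x(1)^r\to K/(1+r)-n>0$. For $r=0$, we have $x(1)\to\e^{-K}$. For $r<0$, we have $x(1)\ge K^{1/r}\mu$ and $\mu/c\to\infty$.

So the left side of \eqref{eq:top} exceeds the right side for small $c$. Either the two sides meet at some $c<1/K$, or the left side is at least the right side at $c=\mu=1/K$. In the latter case, fix $c=1/K$ and decrease $\mu$. The left side tends continuously to zero, which gives a solution.

\emph{The extremal vector.} Take any solution. Put $\xi(u)=x(1-nu)$ and
\[
G(u)=\phi(u)+n\phi(1-nu)-K\phi(\mu).
\]
The function $G$ is strictly convex, and on $(0,c]$ it has the sign of $\xi(u)-u$. By \eqref{eq:top}, it takes both signs on $(0,c)$. By \eqref{eq:mid}, either $\int_c^{1/K}G=0$ with $c<1/K$, or $G(1/K)\le0$. So $G\le0$ somewhere in $[c,1/K]$.

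Convexity now shows that $G(c)\le0$, and that $G$ changes sign once on $(0,c)$, from positive to negative. Hence $0<x(1)\le x(d)\le c$ and $\int_0^v\xi\ge v^2/2$ for $v\le c$. Lemma \ref{le:sym}, with $m=\phi(\mu)$, gives a p*-vector with $M_r(\mathbf P)=\mu$.

\emph{The calibrator.} The function $x$ is convex and decreasing on $[d,1]$, and $\psi$ is continuous. Put $\Lambda=\psi'/\phi'$. On $(0,c)$, the function $\Lambda=L'/\phi'$ is positive and increasing, with $\Lambda(x(d))\le1\le\Lambda(c-)$. On $(c,d)$ it equals one. On $(d,1)$ we have $\Lambda(y)=\Lambda(x(y))$, which is decreasing and at most one. Each of the three pieces of $\psi$ is convex, and these inequalities give convexity at the junctions. So $\psi$ is convex and strictly decreasing.

By \eqref{eq:top} and because $L$ is affine,
\[
\int_0^c\psi+\int_d^1\psi=\int_0^c\{L(\xi(u))+n\psi(1-nu)\}\d u=Kc\,\phi(\mu).
\]
Together with \eqref{eq:mid}, this gives $\int_0^1\psi=\phi(\mu)$. Hence $g\in\G$.

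It remains to show, for $\mathbf p\in(0,1]^K$, that $\sum_k\phi(p_k)\ge K\phi(\mu)$ implies $\sum_k\psi(p_k)\ge K\phi(\mu)$. Let $p_1$ be the smallest coordinate. If $p_1\ge x(d)$, use $\psi\ge\phi$ on $[x(d),1]$. If $p_1\le x(1)$, use monotonicity and $\psi(x(1))+n\psi(1)=K\phi(\mu)$.

Otherwise $p_1=x(y)$ for some $y\in(d,1)$, and $\sum_{j\ge2}\phi(p_j)\ge n\phi(y)$. We have $\Lambda\ge\Lambda(y)$ on $(p_1,y)$ and $\Lambda\le\Lambda(y)$ on $(y,1)$. So $\psi-\Lambda(y)\phi$ attains its minimum over $[p_1,1]$ at $y$. Therefore
\[
\sum_{j\ge2}\psi(p_j)\ge n\psi(y)+\Lambda(y)\Big(\sum_{j\ge2}\phi(p_j)-n\phi(y)\Big)\ge n\psi(y)=K\phi(\mu)-\psi(p_1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLLW} Blanchet, J., Lam, H., Liu, Y. and Wang, R. (2020). Convolution bounds on quantile aggregation. arXiv:2007.09320.
\bibitem{F} Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39, 42--47.
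\bibitem{GWR} Gasparin, M., Wang, R. and Ramdas, A. (2024). Combining exchangeable p-values. arXiv:2404.03484.
\bibitem{JHW} Jakobsons, E., Han, X. and Wang, R. (2016). General convex order on risk aggregation. \emph{Scand. Actuar. J.} 2016, 713--740.
\bibitem{M} Meng, X.-L. (1994). Posterior predictive p-values. \emph{Ann. Statist.} 22, 1142--1160.
\bibitem{RW} Ramdas, A. and Wang, R. (2024). Hypothesis testing with e-values. arXiv:2410.23614.
\bibitem{RHL} Rubin-Delanchy, P., Heard, N. A. and Lawson, D. J. (2019). Meta-analysis of mid-p-values: Some new results based on the convex order. \emph{J. Amer. Statist. Assoc.} 114, 1105--1112.
\bibitem{VWW} Vovk, V., Wang, B. and Wang, R. (2022). Admissible ways of merging p-values under arbitrary dependence. \emph{Ann. Statist.} 50, 351--375.
\bibitem{VW} Vovk, V. and Wang, R. (2020). Combining p-values via averaging. \emph{Biometrika} 107, 791--808.
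\bibitem{WW11} Wang, B. and Wang, R. (2011). The complete mixability and convex minimization problems with monotone marginal densities. \emph{J. Multivariate Anal.} 102, 1344--1360.
\bibitem{WW16} Wang, B. and Wang, R. (2016). Joint mixability. \emph{Math. Oper. Res.} 41, 808--826.
\bibitem{W} Wang, R. (2020). Testing with p*-values: Between p-values, mid p-values, and e-values. arXiv:2010.14010.
\end{thebibliography}

\end{document}
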